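# Optimal error bounds for the joint bidiagonalization of a matrix pair with inaccurate inner iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The joint bidiagonalization (JBD) process computes part of the generalized singular value decomposition (GSVD) of a pair $\{A,L\}$ with $n$ columns. Each step solves a least squares problem with $C=(A^T,L^T)^T$. For inner tolerance $\tau$, H. Li showed that $k$ steps of the reorthogonalized process have backward error $\mathcal O(\sqrt n\,k\,\kappa(C)\tau)$, and that the computed values have errors of that order. We prove the bound $2\sqrt k\,\kappa(C)\tau$, with no smallness assumption and no neglected terms. Examples with LSQR as the inner solver show that it is optimal up to the factor 2. For the largest generalized singular value we prove an a priori convergence rate, with a limiting accuracy that does not grow with $k$. We also show that the level $\kappa(C)\tau$ can be beaten without further inner iterations. One approximation has an error quadratic in $\kappa(C)\tau$. For another, $\kappa(C)$ is replaced by the condition number of the wanted value.

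## 1. Introduction

Krylov methods for a large matrix pair usually need a linear solve or a projection at every step. This operation is itself done iteratively and dominates the cost. It is therefore important to know how accurate it has to be.

We study this question for the JBD process of Zha [18], which was adapted to regularization problems in [10]. Let $A\in\mathbb R^{m\times n}$ and $L\in\mathbb R^{p\times n}$, and suppose that

$$
C=\begin{pmatrix}A\\L\end{pmatrix}=QR=\begin{pmatrix}Q_A\\Q_L\end{pmatrix}R \tag{1.1}
$$

has rank $n$, where $QR$ is the compact QR factorization. Write $\kappa=\kappa(C)=\|C\|\|R^{-1}\|$. The process applies the Lanczos bidiagonalization to $Q_A$ and $Q_L$ without forming $Q$. Its projections onto the range of $C$ are computed by LSQR [15] with a tolerance $\tau$. The singular values $c_j$ of $Q_A$, which determine the generalized singular values, are approximated by those of a bidiagonal matrix $B_k$.

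Rounding errors in JBD are analyzed in [9], and restarted and refined variants are developed in [5, 6]. Inaccurate inner iterations were analyzed by Li [11], who introduced the reorthogonalized process rJBD. His main results [11, §4.1 and Theorem 5.1] say that $B_k$ comes from the exact bidiagonalization of some $Q_A+E_k$, and that a converged singular value $\theta$ of $B_k$ is close to some $c_j$:

$$
\|E_k\|=\mathcal O(\sqrt n\,k\,\kappa\tau),\qquad |c_j-\theta|=\mathcal O(\sqrt n\,k\,\kappa\tau). \tag{1.2}
$$

Higher order terms are neglected there, and convergence is assumed. The proof follows Barlow's Householder model of one-sided reorthogonalization [1], which was extended to other strategies in [13]. A similar loss of accuracy is observed numerically for a related GSVD method in [12]. To our knowledge, (1.2) is the best available result for rJBD.

Our contributions are the following.

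- We prove $\|E_k\|\le\|E_k\|_F\le2\sqrt k\,\kappa\tau$ for every $\tau$ (Theorem 4.1). This improves (1.2) by a factor of order $\sqrt{nk}$. The constant 2 cannot be replaced by a number below 1, and the resulting bounds for values and vectors are also optimal up to constants (Theorems 5.1 and 6.1).
- For the largest value we prove convergence instead of assuming it. In the limiting accuracy, $\sqrt k$ is replaced by $\sqrt{\min\{k,\ell\}}$, where $\ell$ does not depend on $k$ (Theorem 5.2).
- We obtain more accurate values from the same run. A Rayleigh quotient has limiting error $\mathcal O(k\kappa^2\tau^2/\mathrm{gap})$ (Theorems 5.1 and 5.2). An eigenvalue of a small Hessenberg matrix has limiting error $\mathcal O(\sqrt k\,\kappa_j\tau)$, where $\kappa_j\in[1,\kappa]$ measures the sensitivity of the wanted value (Theorem 5.3). The singular values of $B_k$ have neither property (Example 6.2).

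Several ingredients are known. Placing a zero block above the matrix is the device of [1, 3, 14]. We combine it with a Gram matrix identity, which replaces the products of Householder matrices. Chebyshev estimates and the quadratic accuracy of Rayleigh quotients are classical [16]. Keeping all orthogonalization coefficients and relaxing the inner tolerance are established practice in inexact Krylov eigensolvers [4, 7, 17].

Section 2 recalls the process, and Section 3 derives the Gram matrix identity. Section 4 proves the backward error bound, which Section 5 applies to the GSVD. Section 6 gives lower bounds, and Section 7 concludes.

We write $\|\cdot\|$ for the 2-norm, $\|\cdot\|_F$ for the Frobenius norm, $e_i$ for a coordinate vector, and $\angle$ for the acute angle. As in [11], rounding errors are not considered.

## 2. The GSVD and the reorthogonalized JBD process

We assume $m\ge n\ge2$. The condition $m\ge n$ costs nothing, since appending zero rows to $A$ changes neither the values and right vectors sought nor their approximations.

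Let $M=Q_A^TQ_A$ have eigenvalues $c_1^2\ge\dots\ge c_n^2$, with $c_j\in[0,1]$, and orthonormal eigenvectors $w_j$. Put $s_j=(1-c_j^2)^{1/2}$ and $x_j=R^{-1}w_j$. The generalized singular values of $\{A,L\}$ are $c_j/s_j$, and the $x_j$ are the right generalized singular vectors. Define

$$
\gamma_j=\min_{l\ne j}|c_l-c_j|,\qquad \kappa_j=\|C\|\,\|x_j\|\in[1,\kappa].
$$

Differentiating $\|Ax\|^2/\|Cx\|^2$ shows that the largest first order change of a simple $c_j^2$ under a perturbation $\Delta C$ is $2c_js_j\kappa_j\|\Delta C\|/\|C\|$. Thus $\kappa_j$ is essentially the condition number of this one value.

We allow the tolerance in the process of [11, §3] to vary with the step.

**Algorithm 2.1 (rJBD).** Choose $z_0\neq0$, and set $\tilde v_1=Cz_0/\|Cz_0\|$ and $\beta_0u_0=0$. For $i=1,\dots,k$:

1. Set $\alpha_iu_i=\tilde v_i(1{:}m)-\beta_{i-1}u_{i-1}$ and $\tilde u_i=(u_i^T,0_p^T)^T$.
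2. Apply LSQR, started from zero, to $\min_z\|Cz-\tilde u_i\|$. Stop at the first iterate $\bar z_i$ whose residual $\bar r_i=\tilde u_i-C\bar z_i$ satisfies
$$\|C^T\bar r_i\|\le\tau_i\|C\|\,\|\bar r_i\|. \tag{2.1}$$
3. With $\xi_{ji}=\tilde v_j^T(C\bar z_i-\alpha_i\tilde v_i)$, set $\beta_i\tilde v_{i+1}=C\bar z_i-\alpha_i\tilde v_i-\sum_{j\le i}\xi_{ji}\tilde v_j$.

The scalars $\alpha_i,\beta_i\ge0$ normalize $u_i$ and $\tilde v_{i+1}$. We assume that they are positive, except that $\beta_k=0$ is allowed, in which case $\tilde v_{k+1}=0$. We omit the bidiagonal matrix associated with $L$, since it does not feed back into these steps and is not needed below.

The vectors $\tilde v_i$ are orthonormal and lie in the range of $Q$, so $\tilde v_i=Qv_i$ with orthonormal $v_i$. The $u_i$ are unit vectors but need not be orthogonal. Let $U_k$, $V_k$ and $\widetilde V_k$ have these vectors as columns. Let $B_k$ be upper bidiagonal with diagonal $\alpha_1,\dots,\alpha_k$ and superdiagonal $\beta_1,\dots,\beta_{k-1}$, and let $D_k=(\xi_{ji})$ be upper triangular. Finally, put

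$$
\bar\tau_k=\Big(\sum_{i=1}^k\tau_i^2\Big)^{1/2},\qquad \delta_k=2\kappa\bar\tau_k .
$$

For a constant tolerance, $\bar\tau_k=\sqrt k\,\tau$ and $\delta_k=2\sqrt k\,\kappa\tau$.

## 3. Inaccurate inner iterations and a Gram matrix identity

The inner errors can be read off from the residuals. This sharpens the bound $3\kappa\tau+\mathcal O(\kappa^2\tau^2)$ of [11, Theorem 3.1].

**Lemma 3.1.** *Let $g_i=Q^T\bar r_i$ and $G_k=(g_1,\dots,g_k)$. Then*

$$
Q_AV_k=U_kB_k,\qquad Q_A^TU_k=V_k(B_k^T+D_k)+\beta_kv_{k+1}e_k^T+G_k, \tag{3.1}
$$

$$
\|R^Tg_i\|\le\tau_i\|C\|,\qquad \|g_i\|\le\kappa\tau_i . \tag{3.2}
$$

*Proof.* The first relation is step 1. For the second, multiply step 3 by $Q^T$ and use $Q^TC\bar z_i=Q_A^Tu_i-g_i$. The residual norms of LSQR do not increase, so $\|\bar r_i\|\le\|\tilde u_i\|=1$. Since $R^Tg_i=C^T\bar r_i$, (3.2) follows from (2.1). ∎

Define

$$
b_i=\alpha_iv_i+\beta_iv_{i+1},\qquad f_i=(I-V_iV_i^T)g_i,\qquad N_i=Q_A-\sum_{l\le i}u_lb_l^T .
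$$

Put $F_k=(f_1,\dots,f_k)$ and $K_k=(b_1,\dots,b_k)^T=B_kV_k^T+\beta_ke_kv_{k+1}^T$. The next identity is exact, however far $U_k$ is from being orthonormal.

**Theorem 3.2.** *We have $N_kV_k=0$ and*

$$
M=K_k^TK_k+N_k^TN_k+K_k^TF_k^T+F_kK_k . \tag{3.3}
$$

*Proof.* Since $Q_AV_i=U_iB_i$,

$$
N_i=Q_A(I-V_iV_i^T)-\beta_iu_iv_{i+1}^T .
$$

Hence $N_iV_i=0$. By the $i$-th column of the second relation in (3.1),

$$
N_i^Tu_i=(I-V_iV_i^T)Q_A^Tu_i-\beta_iv_{i+1}=f_i .
$$

From $N_{i-1}=N_i+u_ib_i^T$ and $\|u_i\|=1$ we obtain

$$
N_{i-1}^TN_{i-1}=N_i^TN_i+b_ib_i^T+b_if_i^T+f_ib_i^T .
$$

Sum over $i=1,\dots,k$ and use $N_0=Q_A$. ∎

## 4. Backward error analysis of the rJBD process

The following is our main result.

**Theorem 4.1.** *For any tolerances $\tau_i\geq0$, there are a column orthonormal $\bar U_k\in\mathbb R^{m\times k}$ and a matrix $\bar Q_A=Q_A+E_k$ such that*

$$
\bar Q_AV_k=\bar U_kB_k,\qquad \bar Q_A^T\bar U_k=V_kB_k^T+\beta_kv_{k+1}e_k^T, \tag{4.1}
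$$

$$
\|E_k\|\le\|E_k\|_F\le2\|F_k\|_F\le\delta_k . \tag{4.2}
$$

*Moreover, $\bar M=\bar Q_A^T\bar Q_A$ satisfies*

$$
M-\bar M=K_k^TF_k^T+F_kK_k . \tag{4.3}
$$

Some remarks precede the proof. The relations (4.1) are the same as in [11], so $\delta_k$ can replace the first bound of (1.2) wherever that bound is used.

Let $\bar c_1\ge\dots\ge\bar c_n$ be the singular values of $\bar Q_A$. Mirsky's inequality $\sum_j(c_j-\bar c_j)^2\le\|E_k\|_F^2$ bounds all their errors together:

$$
\sum_{j=1}^n(c_j-\bar c_j)^2\le\delta_k^2 . \tag{4.4}
$$

For example, if $k=n$ and the tolerance is constant, the singular values of $B_n$ have root mean square error at most $2\kappa\tau$.

Apart from the last inequality in (4.2), the proof uses only (3.1). It therefore applies to the Lanczos bidiagonalization of any matrix with one-sided reorthogonalization and inexact products by the transpose.

We need a known property of the Procrustes distance; see [2].

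**Lemma 4.2.** *Let $X,Y\in\mathbb R^{r\times n}$. The minimum of $\|X-WY\|_F$ over orthogonal $W\in\mathbb R^{r\times r}$ depends only on $X^TX$ and $Y^TY$, and not otherwise on $r$.*

*Proof.* The squared minimum is $\|X\|_F^2+\|Y\|_F^2-2\sum_l\sigma_l(XY^T)$, where $\sigma_l$ denotes the $l$-th largest singular value. The nonzero numbers $\sigma_l(XY^T)^2$ are the nonzero eigenvalues of $(X^TX)(Y^TY)$. ∎

*Proof of Theorem 4.1.* Adding $F_kF_k^T$ to both sides of (3.3) shows that the $(k+m)\times n$ matrices

$$
\begin{pmatrix}F_k^T\\Q_A\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}K_k+F_k^T\\N_k\end{pmatrix}
$$

have the same Gram matrix. Hence the first equals $W_0$ times the second for some orthogonal $W_0$. It follows that

$$
\begin{pmatrix}0\\Q_A\end{pmatrix}-W_0\begin{pmatrix}K_k\\N_k\end{pmatrix}=(W_0-I)\begin{pmatrix}F_k^T\\0\end{pmatrix},
$$

and the right side has Frobenius norm at most $2\|F_k\|_F$.

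Since $N_kV_k=0$, the rank of $N_k$ is at most $n-k\le m-k$. So there is an $N'\in\mathbb R^{(m-k)\times n}$ with $N'^TN'=N_k^TN_k$, and then $N'V_k=0$. By Lemma 4.2 there is an orthogonal $W\in\mathbb R^{m\times m}$ such that

$$
\bar Q_A:=W\begin{pmatrix}K_k\\N'\end{pmatrix}\quad\text{satisfies}\quad\|\bar Q_A-Q_A\|_F\le2\|F_k\|_F .
$$

Let $\bar U_k$ consist of the first $k$ columns of $W$. Then $\bar U_k^T\bar Q_A=K_k$. Also $K_kV_k=B_k$ and $N'V_k=0$ give $\bar Q_AV_k=\bar U_kB_k$. This proves (4.1).

Next, $\|f_i\|\le\|g_i\|\le\kappa\tau_i$ gives (4.2). Finally $\bar M=K_k^TK_k+N_k^TN_k$, so (4.3) follows from (3.3). ∎

## 5. Convergence and accuracy of the approximate GSVD components

Let $\theta>0$ be a singular value of $B_k$, with unit right singular vector $y=(y_1,\dots,y_k)^T$. Put

$$
w=V_ky,\qquad x=R^{-1}w,\qquad \rho=\alpha_k\beta_k|y_k|/\theta .
$$

The computable number $\rho$ is the usual Lanczos residual estimate. The vector $x$ solves $Cx=\widetilde V_ky$. Besides $\theta$, we consider

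$$
\check c=\|Ax\|=\|\widetilde V_k(1{:}m,:)\,y\|,\qquad \check s=\|Lx\|=(1-\check c^{\,2})^{1/2},
$$

which cost one matrix–vector product.

### 5.1. Accuracy of an arbitrary component

**Theorem 5.1.** *Let $c_j$ be a singular value of $Q_A$ nearest to $\theta$, and let $\sigma=\rho+\sqrt2\,\delta_k$. Then $|c_j-\theta|\le\sigma$. If $\gamma_j>0$, then for a suitable sign of $x_j$,*

$$
\sin\angle(w_j,w)\le\frac{2\sigma}{\gamma_j},\qquad \frac{\|x_j-x\|}{\|R^{-1}\|}\le\frac{2\sqrt2\,\sigma}{\gamma_j}, \tag{5.1}
$$

$$
|\check c^{\,2}-c_j^2|=|\check s^{\,2}-s_j^2|\le4\sigma^2\Big(1+\frac{2c_j}{\gamma_j}\Big). \tag{5.2}
$$

*Proof.* The unit vector $\bar u=\bar U_kB_ky/\theta$ satisfies $\bar Q_Aw=\theta\bar u$ and $\bar Q_A^T\bar u=\theta w\pm\rho v_{k+1}$. Therefore

$$
\begin{aligned}
(M-\theta^2I)w&=Q_A^T(Q_Aw-\theta\bar u)+\theta(Q_A^T\bar u-\theta w)\\
&=-Q_A^TE_kw-\theta E_k^T\bar u\pm\theta\rho v_{k+1}.
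\end{aligned}
$$

Let $S=M^{1/2}$ and multiply by $(S+\theta I)^{-1}$. The block matrix $Z=(S+\theta I)^{-1}(Q_A^T,\ \theta I)$ has norm at most 1, because $ZZ^T=(S^2+\theta^2I)(S+\theta I)^{-2}$. Hence $\|(S-\theta I)w\|\le\sqrt2\,\|E_k\|+\rho\le\sigma$.

With $a_l=w_l^Tw$, this reads $\sum_l(c_l-\theta)^2a_l^2\le\sigma^2$, and so $|c_j-\theta|\le\sigma$. By the choice of $j$ we have $|c_l-c_j|\le2|c_l-\theta|$ for all $l$. Thus

$$
\sum_l(c_l-c_j)^2a_l^2\le4\sigma^2 .
$$

This gives the first bound in (5.1). The second follows from $\|w_j-w\|\le\sqrt2\sin\angle(w_j,w)$ when $w_j^Tw\ge0$.

For (5.2), use $\check c^{\,2}-c_j^2=\sum_{l\neq j}(c_l^2-c_j^2)a_l^2$ and $|c_l^2-c_j^2|\le(c_l-c_j)^2(1+2c_j/\gamma_j)$. ∎

Once $\rho\le\delta_k$, the error of $\theta$ is $\mathcal O(\sqrt k\,\kappa\tau)$, while that of $\check c^{\,2}$ is $\mathcal O(k\kappa^2\tau^2/\gamma_j)$.

### 5.2. Convergence to the largest component

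Suppose that $\gamma_1>0$ and $\chi:=|w_1^Tv_1|>0$. Fix $\delta\in(0,\chi\gamma_1/4]$, and define

$$
\Gamma=1-\Big(\frac{c_2+\delta}{c_1-\delta}\Big)^2,\qquad q=\frac{1-\sqrt\Gamma}{1+\sqrt\Gamma},\qquad \phi_0=1,\qquad \phi_i=\min\Big\{1,\frac{4q^{i-1}}{\chi}\Big\}\quad(i\ge1).
$$

As $\delta\to0$, $q$ tends to the classical Chebyshev rate of the exact process.

**Theorem 5.2.** *Suppose $\delta_k\le\delta$, and let $\theta$ be the largest singular value of $B_k$. Put*

$$
\omega=\kappa\,\min\Big\{\Big(\sum_{i=1}^k\tau_i^2\phi_{i-1}\Big)^{1/2},\ \sum_{i=1}^k\tau_i\phi_{i-1}\Big\}.
$$

*Then*

$$
|c_1-\theta|\le\tfrac52\,\omega+\tfrac54\,c_1\phi_k^2,\qquad \sin\angle(w_1,w)\le\frac{4\omega}{\gamma_1}+\frac{\phi_k}{\sqrt\Gamma}, \tag{5.3}
$$

$$
0\le c_1-\check c\le\frac{42\,\omega^2}{\gamma_1}+\frac{2c_1\phi_k^2}{\Gamma}. \tag{5.4}
$$

*For a constant tolerance,*

$$
\omega\le\sqrt{\min\{k,\ell\}}\;\kappa\tau,\qquad\text{where}\quad \ell=\frac52+\frac{1+\ln(4/\chi)}{2\sqrt\Gamma}.
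$$

Thus the limiting accuracy stops deteriorating after $\ell$ steps, as long as $\delta_k\le\delta$. Under the same condition the tolerances may grow geometrically: $\tau_i=\tau/\phi_{i-1}$ gives $\omega\le k\kappa\tau$.

*Proof.* Let $\bar w$ be a unit right singular vector of $\bar Q_A$ for $\bar c_1$. By (4.4), $|c_l-\bar c_l|\le\delta$ for all $l$. Also $\|K_k\|=\|\bar U_k^T\bar Q_A\|\le\bar c_1$.

*Step 1: consequences of a small residual.* Suppose that

$$
\|(M-\bar c_1^2I)\bar w\|\le\bar c_1\eta. \tag{5.5}
$$

With $a_l=w_l^T\bar w$, this implies $\sum_l(c_l-\bar c_1)^2a_l^2\le\eta^2$. We have $|c_1-\bar c_1|\le\gamma_1/4$, and $\bar c_1-c_l\ge\frac34(c_1-c_l)\ge\frac34\gamma_1$ for $l\ge2$. For such $l$ it follows that

$$
c_1^2-c_l^2\le2c_1(c_1-c_l)\le\frac{32c_1}{9\gamma_1}(\bar c_1-c_l)^2 .
$$

Consequently

$$
|c_1-\bar c_1|\le\eta,\qquad \sin\angle(w_1,\bar w)\le\frac{4\eta}{3\gamma_1},\qquad \|(c_1^2I-M)^{1/2}\bar w\|^2\le\frac{32c_1\eta^2}{9\gamma_1}. \tag{5.6}
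$$

*Step 2: convergence for $\bar Q_A$.* By (4.2) and (4.3), (5.5) holds with $\eta=\delta$. Hence $\sin\angle(w_1,\bar w)\le\chi/3$, and

$$
|\bar w^Tv_1|\ge\chi\sqrt{8/9}-\chi/3\ge\chi/2 .
$$

By (4.1), $\operatorname{span}(V_i)$ is the $i$-th Krylov subspace of $\bar M$ and $v_1$ for $i\le k$. Consider $\pi(t)=T_{i-1}\big(2t/(c_2+\delta)^2-1\big)$, where $T_{i-1}$ is the Chebyshev polynomial. It satisfies $|\pi(\bar c_l^2)|\le1$ for $l\ge2$, and

$$
\pi(\bar c_1^2)\ge T_{i-1}\Big(\frac{1+\Gamma}{1-\Gamma}\Big)\ge\tfrac12q^{1-i}.
$$

Comparing $\bar w$ with $\pi(\bar M)v_1$ gives

$$
\|(I-V_iV_i^T)\bar w\|\le\phi_i,\qquad 1\le i\le k. \tag{5.7}
$$

Now $\theta^2=w^T\bar Mw$ is the largest Rayleigh quotient of $\bar M$ on $\operatorname{span}(V_k)$. With $\psi=\angle(\bar w,w)$ and $\bar c_2^2\le(1-\Gamma)\bar c_1^2$, we obtain

$$
\bar c_1^2(1-\phi_k^2)\le\theta^2\le\bar c_1^2(1-\Gamma\sin^2\psi),\qquad\text{hence}\quad \sin\psi\le\phi_k/\sqrt\Gamma . \tag{5.8}
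$$

*Step 3: a better residual bound.* By (4.3),

$$
(M-\bar c_1^2I)\bar w=K_k^T(F_k^T\bar w)+F_kh,\qquad h=K_k\bar w .
$$

Since $f_i\perp V_i$, (5.7) gives $|f_i^T\bar w|\le\kappa\tau_i\phi_i$. The $\phi_i$ are nonincreasing and at most 1, so $\|F_k^T\bar w\|\le\omega$.

Let $t_i=\|h(i{:}k)\|$ and $t_{k+1}=0$. Rows $i,\dots,k$ of $K_k$ annihilate $V_{i-1}$, so $t_i\le\bar c_1\phi_{i-1}$ by (5.7). In particular $\sum_i\tau_i|h_i|\le\bar c_1\sum_i\tau_i\phi_{i-1}$. Omitting terms with $t_i=0$, we also have

$$
\sum_i\frac{h_i^2}{t_i}=\sum_i\frac{t_i^2-t_{i+1}^2}{t_i}\le2\sum_i(t_i-t_{i+1})\le2\bar c_1 .
$$

The Cauchy–Schwarz inequality then gives

$$
\sum_i\tau_i|h_i|\le\Big(2\bar c_1\sum_i\tau_i^2t_i\Big)^{1/2}\le\sqrt2\,\bar c_1\Big(\sum_i\tau_i^2\phi_{i-1}\Big)^{1/2}.
$$

Thus $\|F_kh\|\le\sqrt2\,\bar c_1\omega$, and (5.5) holds with $\eta=(1+\sqrt2)\omega$.

*Step 4: conclusion.* Combining (5.6), (5.8) and $\bar c_1\le\frac54c_1$ proves (5.3). Split $w$ into its components along and orthogonal to $\bar w$. Then

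$$
\begin{aligned}
0\le c_1^2-\check c^{\,2}=\|(c_1^2I-M)^{1/2}w\|^2&\le2\|(c_1^2I-M)^{1/2}\bar w\|^2+2c_1^2\sin^2\psi\\
&\le\frac{64c_1\eta^2}{9\gamma_1}+\frac{2c_1^2\phi_k^2}{\Gamma}.
\end{aligned}
$$

Dividing by $c_1+\check c\ge c_1$ proves (5.4), because $\frac{64}{9}(1+\sqrt2)^2<42$.

Finally,

$$
\sum_{i\ge0}\phi_i\le2+\frac{\ln(4/\chi)}{\ln(1/q)}+\frac1{1-q}\le\ell,
$$

since $\ln(1/q)\ge2\sqrt\Gamma$ and $(1-q)^{-1}=\frac12+\frac1{2\sqrt\Gamma}$. ∎

### 5.3. Replacing $\kappa(C)$ by an individual condition number

The matrix $B_k$ ignores the coefficients $\xi_{ji}$. Retaining them gives the upper Hessenberg matrix

$$
H_k=(B_k^T+D_k)B_k .
$$

Its error relation involves the whole vectors $g_i$, not the projections $f_i$. This matters because, by (3.2), $|w_j^Tg_i|=|x_j^TR^Tg_i|\le\kappa_j\tau_i$.

Let $k\ge2$, and let $\theta$ again be any singular value of $B_k$. Let $\mathrm{sep}$ be the distance from $\theta^2$ to the other eigenvalues of $B_k^TB_k$. Define the computable numbers $d=\|D_kB_k\|$ and $\nu=d/\mathrm{sep}$.

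**Theorem 5.3.** *We have $d\le\|B_k\|\delta_k/\sqrt2$. If $\nu\le|y_1|/4$, then $H_k$ has exactly one eigenvalue $\mu$ with $|\mu-\theta^2|\le d$, and it is real. Let $y'$ be a unit eigenvector for $\mu$, let $x'=R^{-1}V_ky'$, and put $\rho'=2\theta\rho\,(1-2\nu)^{1-k}$. Then*

$$
\|A^TAx'-\mu\,C^TCx'\|\le\|C\|\big(\|B_k\|\bar\tau_k+\rho'\big). \tag{5.9}
$$

*If moreover $\sin\angle(w_j,w)\le\frac12$, then*

$$
|c_j^2-\mu|\le2\|B_k\|\,\kappa_j\bar\tau_k+2\rho' . \tag{5.10}
$$

The angle condition follows from (5.1) when $\sigma\le\gamma_j/4$. The hypotheses need $\kappa\tau$ to be small relative to the gap, but the limiting errors in (5.9) and (5.10) do not contain $\kappa$.

*Proof.* By (3.1),

$$
MV_k=V_kH_k+\alpha_k\beta_kv_{k+1}e_k^T+G_kB_k . \tag{5.11}
$$

Compute $V_k^TMV_k$ from both (5.11) and (3.3). This gives

$$
D_kB_k=B_k^TF_k^TV_k-V_k^T(G_k-F_k)B_k .
$$

Since $f_i\perp g_i-f_i$, we have $\|F_k\|_F+\|G_k-F_k\|_F\le\sqrt2\,\|G_k\|_F\le\delta_k/\sqrt2$. The bound on $d$ follows.

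For $0\le t\le1$, the eigenvalues of $B_k^TB_k+tD_kB_k$ lie in the discs of radius $d$ about those of the symmetric matrix $B_k^TB_k$. Since $\nu\le\frac14$, the disc about $\theta^2$ is disjoint from the others. By continuity it contains exactly one eigenvalue $\mu$ of $H_k$, which is real because $H_k$ is real.

Let $y''$ be a unit left eigenvector for $\mu$. The matrix $B_k^TB_k-\mu I$ maps both $y'$ and $y''$ to vectors of norm at most $d$. Therefore

$$
\sin\angle(y,y'),\ \sin\angle(y,y'')\le\frac{\nu}{1-\nu}\le\frac{|y_1|}{3},\qquad\text{and so}\quad |y''_1|\ge\frac{|y_1|}{2}.
$$

We next show that $y'_k$ is small whenever $y_k$ is, by a variant of the classical adjugate formula for eigenvectors [16, Chapter 7]. Let $X$ be a $k\times k$ matrix of rank $k-1$, with unit right and left null vectors $z$ and $z'$. Its SVD gives

$$
\operatorname{adj}X=\pm\sigma_1(X)\cdots\sigma_{k-1}(X)\,zz'^T .
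$$

If $X$ is upper Hessenberg, the $(k,1)$ entry of $\operatorname{adj}X$ is, up to sign, the product of the subdiagonal entries of $X$. The matrices $H_k-\mu I$ and $B_k^TB_k-\theta^2I$ have the same subdiagonal entries $\alpha_i\beta_i$. Hence

$$
|y'_k|\,|y''_1|\prod_{l<k}\sigma_l(H_k-\mu I)=|y_k|\,|y_1|\prod_{l<k}\sigma_l(B_k^TB_k-\theta^2I).
$$

The two matrices differ by at most $2d$ in norm, and each singular value on the right is at least $\mathrm{sep}$. So each singular value on the left is at least $1-2\nu$ times its counterpart. It follows that $|y'_k|\le2|y_k|(1-2\nu)^{1-k}$, that is, $\alpha_k\beta_k|y'_k|\le\rho'$.

By (5.11),

$$
(M-\mu I)V_ky'=G_kB_ky'+\alpha_k\beta_ky'_k\,v_{k+1}.
$$

Multiplying by $R^T$ and using $\|R^TG_k\|\le\|C\|\bar\tau_k$ gives (5.9). Multiplying by $w_j^T$ instead gives

$$
|c_j^2-\mu|\,|w_j^TV_ky'|\le\|B_k\|\kappa_j\bar\tau_k+\rho' .
$$

Finally $\angle(w_j,V_ky')\le\pi/6+\arcsin\frac13<\pi/3$. Hence $|w_j^TV_ky'|\ge\frac12$, which proves (5.10). ∎

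For the largest value, the hypotheses can be verified in advance.

**Corollary 5.4.** *In the setting of Theorem 5.2, suppose that $\delta\le\chi\gamma_1/32$ and $\phi_k\le\chi\sqrt\Gamma/8$. Then the rightmost eigenvalue $\mu$ of $H_k$ is positive, and*

$$
|c_1-\sqrt\mu\,|\le3\kappa_1\bar\tau_k+5c_1\phi_k\,(1-4\delta/\gamma_1)^{1-k}.
$$

The last term decays geometrically in $k$ whenever $4\delta/\gamma_1<1-q$.

*Proof.* Since $\phi_1=1$, we have $k\ge2$. By (5.8), $\sin\psi\le\chi/8$. Together with $|\bar w^Tv_1|\ge\chi/2$, this gives $|y_1|=|w^Tv_1|\ge\chi/4$. By (5.6) with $\eta=\delta$, also $\sin\angle(w_1,w)\le\frac1{24}+\frac18<\frac12$.

By interlacing and (5.8),

$$
\mathrm{sep}\ge\theta^2-\bar c_2^2\ge\bar c_1^2(\Gamma-\phi_k^2)\ge\tfrac{63}{64}\Gamma\bar c_1^2 .
$$

Moreover $\|B_k\|\le\bar c_1$ and $\Gamma\bar c_1\ge\gamma_1-2\delta\ge\gamma_1/2$. Hence

$$
\nu\le\frac{\delta}{\Gamma\bar c_1}\le\frac{2\delta}{\gamma_1}\le\frac{\chi}{16}\le\frac{|y_1|}{4},
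$$

and Theorem 5.3 applies. Its eigenvalue $\mu$ lies in the rightmost disc, and $\mu\ge\theta^2-d>0$.

Since the Rayleigh quotient minimizes the residual,

$$
\theta\rho=\|(\bar M-\theta^2I)w\|\le\|(\bar c_1^2I-\bar M)w\|\le\bar c_1(\bar c_1^2-\theta^2)^{1/2}\le\bar c_1^2\phi_k .
$$

Insert this in (5.10), use $\bar c_1\le\frac{33}{32}c_1$, and divide by $c_1+\sqrt\mu\ge c_1$. ∎

## 6. Sharpness of the results

The examples in this section are exact runs of Algorithm 2.1, so their errors are the ones that LSQR really makes. We use the fact that the first LSQR iterate minimizes the residual along the direction $C^T\tilde u_i$.

**Theorem 6.1.** *Fix $k\ge2$, $\lambda\in(0,1]$ and $a\in(0,1)$. Let $\theta$ denote the largest singular value of $B_k$, and put $t=\sqrt{(1-a^2)k}\;\kappa\tau$. For each statement below there is a family of pairs with constant tolerance $\tau\to0$, $\kappa\to1/\lambda$ and $\rho=0$ for which it holds.*

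1. *Every $E_k$ that satisfies (4.1) with a column orthonormal $\bar U_k$ has $\|E_k\|\ge(1-o(1))\,t$.*
2. *$\min_j|c_j-\theta|\ge(\frac12-o(1))\,t$.*
3. *$\sin\angle(w_1,\operatorname{span}(V_k))\ge(1-o(1))\,t/(2\gamma_1)$ and $c_1-\check c\ge(1-o(1))\,t^2/(4\gamma_1)$.*

Since $a$ may be arbitrarily small, the bound $2\sqrt k\,\kappa\tau$ is optimal up to the factor 2, for every $k\geq 2$ and every size of $\kappa$.

*Proof.* Let $\mathcal L$ be the Laplacian matrix of the path with $k$ vertices, and let $\mathbf 1$ be the vector of ones. The matrix $a^2(I-\mathcal L/5)$ is positive definite and tridiagonal, with positive off-diagonal entries. It therefore equals $BB^T$ for an upper bidiagonal $B$ with positive diagonal and superdiagonal. The largest singular value of $B$ is $a$. It is simple, with left singular vector $\mathbf 1/\sqrt k$.

For $a'\in[0,a]$ and small $\epsilon>0$, put $n=k+1$ and

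$$
Q_A=\begin{pmatrix}B&\epsilon\mathbf 1\\0&a'\end{pmatrix},\qquad Q_L=(I-Q_A^TQ_A)^{1/2},\qquad R=\begin{pmatrix}I_k&-\lambda\epsilon B^{-1}\mathbf 1\\0&\lambda\end{pmatrix}.
$$

Then $A=Q_AR=\operatorname{diag}(B,\lambda a')$ and $L=Q_LR$. Take $z_0=e_1$ and $\tau=\lambda\epsilon/(\|C\|\sqrt{1-a^2})$. As $\epsilon\to0$, we have $\kappa\to1/\lambda$ and $\sqrt k\,\epsilon/t\to1$.

We claim that $u_i=v_i=e_i$ for $i\le k$ and that $B_k=B$. Suppose that $v_i=e_i$ and that the earlier steps are as claimed. Step 1 gives $u_i=e_i$. Then

$$
C^T\tilde u_i=A^Te_i=z,\qquad z:=\begin{pmatrix}B^Te_i\\0\end{pmatrix}.
$$

Since $Rz=z$, the first LSQR iterate is $z$ itself. Its residual satisfies

$$
\|\bar r_i\|^2=1-\|z\|^2\ge1-a^2,\qquad C^T\bar r_i=R^T(\epsilon e_n)=\lambda\epsilon e_n .
$$

So (2.1) holds at this iterate, while for small $\epsilon$ it fails at the zero iterate. Step 3 now reproduces the $i$-th row of $B$, and gives $v_{i+1}=e_{i+1}$ if $i<k$. This proves the claim. It also gives $\beta_k=0$, so $\rho=0$ and $\theta=\check c=a$.

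For statement 1, take $a'=0$. By (4.1), $\bar U_k=U_k+E_kV_kB^{-1}$ and $\bar U_k^T(Q_A+E_k)e_n=0$. Hence

$$
\|E_k\|\ge\|\bar U_k^TQ_Ae_n\|\ge\sqrt k\,\epsilon\,\big(1-\|E_k\|\,\|B^{-1}\|\big),
$$

which gives $\|E_k\|\ge\sqrt k\,\epsilon/(1+\sqrt k\,\epsilon\|B^{-1}\|)$.

For the other statements, use the SVD of $B$. It shows that $Q_A$ is orthogonally equivalent to the direct sum of the $k-1$ smaller singular values of $B$ and

$$
\begin{pmatrix}a&\sqrt k\,\epsilon\\0&a'\end{pmatrix}.
$$

For $a'=a$, this block has singular values $(a^2+k\epsilon^2/4)^{1/2}\pm\sqrt k\,\epsilon/2$. This proves statement 2.

For statement 3, fix $a'$ strictly between the two largest singular values of $B$. Then $\gamma_1\to a-a'$. Expanding the top eigenpair of the Gram matrix of the block gives

$$
|e_n^Tw_1|\sim\frac{a\sqrt k\,\epsilon}{a^2-a'^2},\qquad c_1-a\sim\frac{a\,k\epsilon^2}{2(a^2-a'^2)} .
$$

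The claims follow from $e_n\perp V_k$ and $a+a'\le2a$. ∎

The termination $\beta_k=0$ is not the cause of statement 1. Stopping one step earlier gives the same bound with $k-1$ in place of $k$.

The last example shows that $\check c$ and $\sqrt\mu$ can be much more accurate than $\theta$.

**Example 6.2.** Fix $c,\lambda\in(0,1)$ and let $\epsilon\to0$. Take $k=n=2$ and

$$
Q_A=\operatorname{diag}(c,\sqrt\epsilon\,),\qquad Q_L=(I-Q_A^2)^{1/2},\qquad R=\operatorname{diag}(1,\lambda),\qquad v_1=(1,1)^T/\sqrt2 .
$$

Then $\kappa=1/\lambda$, $\kappa_1=1$ and $\gamma_1\to c$. We have $Q_A^Tu_1=(c+\mathcal O(\epsilon),\ \epsilon/c+\mathcal O(\epsilon^2))^T$. The first LSQR iterate gives $Q^TC\bar z_1=(1+\mathcal O(\epsilon^2))R^2Q_A^Tu_1$. Hence

$$
g_1=(1-\lambda^2)(\epsilon/c)\,e_2+\mathcal O(\epsilon^2),\qquad \|\bar r_1\|^2=1-c^2+\mathcal O(\epsilon).
$$

Choose $\tau$ so that (2.1) holds with equality at this iterate. Then $\kappa\tau\sim(1-\lambda^2)\epsilon/(c\sqrt{1-c^2})$.

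Furthermore $v_2=(1,-1)^T/\sqrt2$, $b_1=ce_1+\mathcal O(\epsilon)$, $f_1=(v_2^Tg_1)v_2$, $f_2=0$ and $N_2=0$. By (3.3), $K_2^TK_2=M-b_1f_1^T-f_1b_1^T$. Its largest eigenvalue is

$$
\theta^2=c^2-2(e_1^Tb_1)(e_1^Tf_1)+\mathcal O(\epsilon^2)=c^2+(1-\lambda^2)\epsilon+\mathcal O(\epsilon^2).
$$

Therefore

$$
\theta-c_1\sim\tfrac12\sqrt{1-c^2}\;\kappa\tau .
$$

On the other hand, $\rho=0$, $\nu\to0$, $|y_1|\to1/\sqrt2$ and $\angle(w_1,w)\to0$. Theorems 5.1 and 5.3 thus give $c_1-\check c=\mathcal O(\kappa^2\tau^2)$ and $|c_1-\sqrt\mu\,|\le(2\sqrt2+o(1))\,\tau$. So $\theta$ loses a factor $\kappa$ even for a well separated value with $\kappa_1=1$, and $\sqrt\mu$ does not.

## 7. Conclusion and outlook

The worst-case backward error of $k$ steps of rJBD lies between $\sqrt k\,\kappa\tau$ and $2\sqrt k\,\kappa\tau$ as $\tau\to0$, and the upper bound holds for every $\tau$. The singular values of $B_k$ can have errors of this order, but the same run contains better approximations.

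To reach an accuracy $\varepsilon$ in $c_1$, under the hypotheses of Section 5, it suffices to take $\tau$ of order

- $\varepsilon/(\sqrt k\,\kappa)$ when $\theta$ is used;
- $\sqrt{\varepsilon\gamma_1/k}\,/\kappa$ when $\check c$ is used;
- $\varepsilon/(\sqrt k\,\kappa_1)$ when $\sqrt\mu$ is used.

In the first two cases, $k$ may be replaced by $\min\{k,\ell\}$.

Some questions remain. The best constant in Theorem 4.1 is only known to lie in $[1,2]$. Our a priori results concern a simple largest value, and for the other values the bounds involve the computable residual $\rho$. We have not treated rounding errors or restarting, and we report no numerical experiments.

## References

1. J. L. Barlow, *Reorthogonalization for the Golub–Kahan–Lanczos bidiagonal reduction*, Numer. Math., 124 (2013), pp. 237–278.
2. R. Bhatia, T. Jain, and Y. Lim, *On the Bures–Wasserstein distance between positive definite matrices*, Expo. Math., 37 (2019), pp. 165–191.
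3. Å. Björck and C. C. Paige, *Loss and recapture of orthogonality in the modified Gram–Schmidt algorithm*, SIAM J. Matrix Anal. Appl., 13 (1992), pp. 176–190.
4. A. Bouras and V. Frayssé, *A relaxation strategy for the Arnoldi method in eigenproblems*, Tech. Report TR/PA/00/16, CERFACS, 2000.
5. K. Fang and Z. Jia, *An implicitly restarted joint bidiagonalization algorithm for large GSVD computations*, arXiv:2503.04041, 2025.
6. K. Fang and Z. Jia, *The refined joint bidiagonalization method and an implicitly restarted algorithm for large GSVD computations*, arXiv:2608.04360, 2026.
7. S. W. Gaaf and V. Simoncini, *Approximating the leading singular triplets of a large matrix function*, arXiv:1505.03453, 2015.
8. G. H. Golub and C. F. Van Loan, *Matrix Computations*, 4th ed., Johns Hopkins University Press, 2013.
9. Z. Jia and H. Li, *The joint bidiagonalization method for large GSVD computations in finite precision*, arXiv:1912.08505, 2019.
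10. M. E. Kilmer, P. C. Hansen, and M. I. Español, *A projection-based approach to general-form Tikhonov regularization*, SIAM J. Sci. Comput., 29 (2007), pp. 315–330.
11. H. Li, *The joint bidiagonalization of a matrix pair with inaccurate inner iterations*, arXiv:2303.06943, 2023.
12. H. Li, *Characterizing GSVD by singular value expansion of linear operators and its computation*, arXiv:2404.00655, 2024.
13. H. Li, G. Tan, and T. Zhao, *Backward error analysis of the Lanczos bidiagonalization with reorthogonalization*, arXiv:2210.10297, 2022.
14. C. C. Paige, *A useful form of unitary matrix obtained from any sequence of unit 2-norm $n$-vectors*, SIAM J. Matrix Anal. Appl., 31 (2009), pp. 565–583.
15. C. C. Paige and M. A. Saunders, *LSQR: An algorithm for sparse linear equations and sparse least squares*, ACM Trans. Math. Software, 8 (1982), pp. 43–71.
16. B. N. Parlett, *The Symmetric Eigenvalue Problem*, SIAM, 1998.
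17. V. Simoncini, *Variable accuracy of matrix-vector products in projection methods for eigencomputation*, SIAM J. Numer. Anal., 43 (2005), pp. 1155–1174.
18. H. Zha, *Computing the generalized singular values/vectors of large sparse or structured matrix pairs*, Numer. Math., 72 (1996), pp. 391–417.
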